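\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bfone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ulim}{\limsup\nolimits^{*}}
\newcommand{\llim}{\liminf\nolimits_{*}}

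\begin{document}

\title[Comparison and non-explosion]
{Viscosity solutions of non-local path-dependent Hamilton--Jacobi--Bellman equations: comparison and non-explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the non-local Hamilton--Jacobi--Bellman equation of a controlled path-dependent piecewise deterministic process with compact action space. The data are measurable in time. The costs and the jump kernel are merely continuous in the path, the drift has an Osgood modulus, and the drift and the jump intensity are only locally bounded. For bounded costs, we prove that the comparison principle for bounded semicontinuous viscosity solutions holds if and only if the process is non-explosive uniformly over all policies. The value function is then the unique bounded viscosity solution. We also treat unbounded costs and non-convex Hamiltonians. This extends a theorem of Bandini and Keller on bounded Lipschitz minimax solutions.
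\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Path-dependent piecewise deterministic processes; viscosity solutions; time-measurable Hamiltonians; explosion.

\smallskip

\noindent\textbf{AMS 2020:} 35D40, 45K05, 49L25, 93E20

\tableofcontents

\section{Introduction}

Dynamic programming for control problems with memory leads to path-dependent partial differential equations (PPDEs). Suppose that the state is a piecewise deterministic process (PDP) whose drift $f$ and jump kernel $q$ depend on its whole past. With running cost $\ell$ and terminal cost $h$, one arrives at the non-local Hamilton--Jacobi--Bellman (HJB) equation
\begin{equation}\label{E:Intro}
\begin{split}
&\partial_t u(t,x)+\inf_{a\in A}\Bigl\{\ell(t,x,a)+f(t,x,a)\cdot\partial_x u(t,x)\\
&\qquad\qquad+\int_{\R^d}[u(t,x\otimes_t e)-u(t,x)]\,q(t,x,a,\dd e)\Bigr\}=0,\qquad u(T,\cdot)=h.
\end{split}
\end{equation}
Here $x$ is a c\`adl\`ag path, and $x\otimes_t e$ equals $x$ before time $t$ and $e$ from then on.

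Bandini and Keller \cite{BK} proved that the value function is the unique minimax solution of \eqref{E:Intro} among bounded functions that are Lipschitz in $x$. They also obtained a comparison principle in that class. They assume that the costs and the jump intensity are bounded and that all data are globally Lipschitz in $x$, the law of the jumps in a Wasserstein sense. They work with minimax solutions because the non-local term is at best measurable in $t$, and no viscosity theory for PPDEs with such coefficients was available \cite[section~1.3]{BK}.

We develop such a theory and use it to determine when the comparison principle holds. Let $A$ be compact, let $\ell$ and $h$ be bounded, and let $f$ and $q$ be bounded on bounded sets of paths. Let the data be measurable, and continuous in $(x,a)$, and let $f$ be locally Lipschitz or, more generally, Osgood in $x$. Our main result, Theorem~\ref{T:Main}, then says the following.

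\medskip

\emph{The comparison principle holds for bounded semicontinuous viscosity sub- and supersolutions of \eqref{E:Intro} if and only if, for every initial condition $(s,x)$, the controlled process $X$ satisfies}
\begin{equation}\label{E:Intro:N}
\lim_{R\to\infty}\ \sup_{\text{policies }\ba}\ \Prob^{s,x,\ba}\Bigl(\sup_{t\le T}\abs{X(t)}\ge R\Bigr)=0.
\end{equation}
\emph{In that case the value function is the unique bounded viscosity solution.}

\medskip

Theorem~\ref{T:Main} also covers unbounded costs and solutions, for which \eqref{E:Intro:N} becomes a uniform integrability condition. Its sufficiency part holds for Isaacs equations too. For bounded intensities, Theorem~\ref{T:General} gives well-posedness for general monotone non-local Hamiltonians. Under the assumptions of \cite{BK}, where $A$ need not be compact, Theorem~\ref{T:Bounded} recovers the main results of that paper. It extends them to viscosity solutions and removes the Lipschitz requirement on sub- and supersolutions.

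\begin{remark}
Some basic models that fall outside the assumptions of \cite{BK} are now covered. One is the lookback cost $h(x)=\sup_{t\le T}\abs{x(t)}$, which is mentioned in \cite[Remark~1.2]{BK} but is unbounded. Another is a self-exciting process with bounded jump sizes and an intensity of linear growth. See Example~\ref{Ex:Lyapunov}.
\end{remark}

\begin{remark}
Appendix~\ref{S:Examples} marks the limits of the result. Condition \eqref{E:Intro:N} cannot be weakened to non-explosion under each single policy. The Osgood condition cannot be dropped. The necessity of \eqref{E:Intro:N} does not extend to Isaacs equations. Note also that our necessity statement concerns the comparison principle. We do not claim that \eqref{E:Intro:N} is necessary for uniqueness among continuous solutions.
\end{remark}

\subsection{Related research}
The closest work is \cite{BK}. It builds on the fixed-point method of Davis and Farid \cite{DF} for Markovian PDPs; see \cite{Davis} for those processes. Viscosity solutions of semilinear non-local PPDEs were studied by Keller \cite{Keller}. A different non-Markovian setting with jumps, that of stochastic HJB equations, is considered in \cite{LM}.

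For local PPDEs with continuous Hamiltonians, uniqueness of viscosity solutions is proved in \cite{Zhou1,Zhou2,CGRR,G2}, among other works. Gomoyunov and Plaksin \cite{GP} showed that viscosity and minimax solutions of local first order PPDEs coincide. They assume that the Hamiltonian is continuous and that the solutions are semicontinuous with respect to an integral metric. For time-measurable Hamiltonians that are locally Lipschitz in the path, minimax solutions are treated by Bandini and Keller \cite{BK1} and by Gomoyunov \cite{G1}, who raises the question of a viscosity approach. Our Theorem~\ref{T:Equiv} proves the equivalence of the two notions for time-measurable Hamiltonians and for bounded solutions that are semicontinuous only in the uniform metric. Our bounds on the Hamiltonian are uniform in time, whereas those of \cite{G1} need only be integrable.

For uncontrolled Markov chains, it is classical that bounded solutions of the backward equation are unique exactly when there is no explosion \cite{Reuter}. Theorem~\ref{T:Main} is a nonlinear, path-dependent counterpart of this fact. In nonlinear Markovian problems, Lyapunov functions are commonly used as a sufficient condition; see, e.g., \cite{Golui,DFKN}.

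\subsection{The approach}
The non-local term of a semicontinuous function has little regularity, so we never compare two semisolutions directly. We first construct continuous solutions of truncated problems, and then compare each semisolution with these. This reduces the question to local equations whose Hamiltonians are measurable in $t$ and continuous in $x$, with no modulus that is uniform in $t$.

The main step for such equations is to pass from viscosity inequalities, which hold on a space that is not locally compact, to inequalities along paths in a compact set. The general plan goes back to the mean value inequalities of \cite{Subbotin,CL} and is also followed in \cite{GP}. We carry it out on many short time steps. On each step, a smooth supersolution of the eikonal equation confines a maximum point to a thin cone. The resulting points form a polygon that converges to a characteristic.

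\subsection{Organization of the rest of the paper}
Section~\ref{S:Notation} fixes notation, and section~\ref{S:Control} describes the control problem. Section~\ref{S:HJB} introduces the notions of solution, states the results on local equations, and treats bounded intensities. Section~\ref{S:Main} contains the main theorem. The results on local equations are proved in appendix~\ref{S:Local}, and the counterexamples are in appendix~\ref{S:Examples}.

\section{Notation and preliminaries}\label{S:Notation}

Fix $d\ge1$ and $T>0$. Let $\Omega:=D([0,T],\R^d)$, $\Lambda_s:=[s,T]\times\Omega$, and $\Lambda:=\Lambda_0$. Put
\[
\norm{x}_t:=\sup_{r\le t}\abs{x(r)},\qquad x\otimes_te:=\bfone_{[0,t)}\,x+\bfone_{[t,T]}\,e .
\]
Topological notions refer to the norm $\norm{\cdot}_T$ on $\Omega$ and to the complete pseudo-metric
\[
((t,x),(s,\tilde x))\mapsto\abs{t-s}+\norm{x(\cdot\wedge t)-\tilde x(\cdot\wedge s)}_T
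\]
on $\Lambda$. A function $u$ on $\Lambda$ is \emph{non-anticipating} if $u(t,x)=u(t,x(\cdot\wedge t))$. Semicontinuous functions have this property. We call $u$ \emph{Lipschitz in $x$} if $\abs{u(t,x)-u(t,\tilde x)}\le C\norm{x-\tilde x}_t$ for some constant $C$.

Let $O_R:=\{(t,x)\in\Lambda:\norm{x}_t<R\}$. The path $\pi_Rx$ is obtained by projecting each $x(t)$ onto the closed ball of radius $R$ about the origin. The map $\pi_R$ is $1$-Lipschitz for each $\norm{\cdot}_t$.

\emph{Measurability} on $\Omega$ refers to the $\sigma$-field generated by the coordinates, which makes $\Omega$ a standard Borel space. The maps $(t,x)\mapsto x(\cdot\wedge t)$ and $(t,x,e)\mapsto x\otimes_te$ are measurable. Since $(\Omega,\norm{\cdot}_T)$ is not separable, continuous functions need not be measurable, so we state the two requirements separately. We write $\mathcal{C}$ for the set of bounded, continuous, and measurable functions from $\Lambda$ to $\R$.

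We fix an \emph{Osgood modulus} $\varpi:\R_+\to\R_+$. This is a continuous non-decreasing function that is positive on $(0,\infty)$ and satisfies $\int_0^1\dd r/\varpi(r)=\infty$. The basic example is $\varpi(r)=r$.

For $L\ge0$, let $\cX^L(t_0,x_0)$ be the set of all $x\in\Omega$ that equal $x_0$ on $[0,t_0]$ and are absolutely continuous on $[t_0,T]$ with $\abs{x'(t)}\le L(1+\norm{x}_t)$ a.e.

\begin{lemma}\label{L:Compact}
Let $(t_n,x_n)\to(t_0,x_0)$ and $\eps_n\to0$. Suppose that $x_n$ is absolutely continuous on $[t_n,T]$ with $\abs{x_n'(t)}\le L(1+\norm{x_n}_t)+\eps_n$. Then a subsequence converges uniformly to some $x\in\cX^L(t_0,x_0)$, and along it $(s_n,x_n)\to(s,x)$ whenever $t_n\le s_n\to s$. In particular, $\cX^L(t_0,x_0)$ is compact.
\end{lemma}

\begin{proof}
The paths $x_n(\cdot\wedge t_n)$ converge uniformly, and the paths $x_n-x_n(\cdot\wedge t_n)$ are equi-Lipschitz by Gronwall's inequality. Apply the Arzel\`a--Ascoli theorem and pass to the limit in the integrated bound on $x_n'$.
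\end{proof}

The upper relaxed limit \cite{BP} of a locally uniformly bounded sequence $(u_n)$ is
\[
(\ulim u_n)(p):=\max\Bigl\{\limsup_ku_{n_k}(p_k):\ n_k\to\infty,\ p_k\to p\Bigr\}.
\]
It is upper semicontinuous (u.s.c.). We put $\llim u_n:=-\ulim(-u_n)$. The following form of Fatou's lemma is well known.

\begin{lemma}\label{L:Fatou}
Let finite measures $\mu_n$ on $\R^d$ converge weakly to $\mu$, and let $g_n$ be uniformly bounded Borel functions. Then $\limsup_n\int g_n\,\dd\mu_n\le\int\ulim g_n\,\dd\mu$.
\end{lemma}

\begin{proof}
Let $\bar g_k$ be the u.s.c.\ envelope of $\sup_{n\ge k}g_n$. By the portmanteau theorem, the left-hand side is at most $\int\bar g_k\,\dd\mu$. Moreover, $\bar g_k\downarrow\ulim g_n$.
\end{proof}

\section{Optimal control of path-dependent PDPs}\label{S:Control}

\subsection{The data}
Let $A$ be a non-empty Borel subset of a Polish space. We are given $f:\Lambda\times A\to\R^d$, $\ell:\Lambda\times A\to\R$, $h:\Omega\to\R$, and finite measures $q(t,x,a,\cdot)$ on $\R^d$. The jump intensity is $\lambda:=q(\cdot,\R^d)$. Growth is measured by a continuous non-decreasing weight $\rho:\R_+\to[1,\infty)$, and we put $\rho(\infty):=\sup\rho$. The case $\rho\equiv1$ is that of bounded costs.

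\begin{assumption}\label{A:Data}
(i) The functions $f$, $\ell$, $h$, and $q(\cdot,B)$, for Borel sets $B\subset\R^d$, are measurable. Moreover, $f$, $\ell$, and $q$ are non-anticipating.

(ii) The function $h$ is continuous. For every $t$, the functions $f$ and $\ell$ are continuous in $(x,a)$, and the measure $\rho(\abs{e})\,q(t,x,a,\dd e)$ is weakly continuous in $(x,a)$.

(iii) For every $R$, there is a $C_R$ such that, whenever $\norm{x}_t,\norm{\tilde x}_t\le R$,
\begin{gather*}
\abs{f(t,x,a)}+\int\rho(\abs{e})\,q(t,x,a,\dd e)\le C_R,\\
\abs{f(t,x,a)-f(t,\tilde x,a)}\le C_R\,\varpi(\norm{x-\tilde x}_t).
\end{gather*}

(iv) There is a $K_0$ with $\abs{\ell(t,x,a)}\le K_0\,\rho(\norm{x}_t)$ and $\abs{h(x)}\le K_0\,\rho(\norm{x}_T)$.
\end{assumption}

The main theorem uses only Assumption~\ref{A:Data} and compactness of $A$. It is deduced from the following bounded case.

\begin{assumption}\label{A:Bounded}
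Assumption~\ref{A:Data} holds with $\rho\equiv1$, the intensity $\lambda$ is bounded, and $\abs{f(t,x,a)}\le L(1+\norm{x}_t)$ for some $L$. In addition, one of the following holds.

(a) $A$ is compact.

(b) The functions $f$, $\ell$, $h$, and $\int\eta(e)\,q(\cdot,\dd e)$ are Lipschitz in $x$, uniformly over all $a\in A$ and all $1$-Lipschitz functions $\eta:\R^d\to[-1,1]$.
\end{assumption}

\begin{remark}\label{R:BK}
The data of \cite{BK} satisfy Assumption~\ref{A:Bounded}~(b) with $q=\lambda Q$. To see this, apply \cite[Assumption~4.2~(iv)]{BK} to $\psi(s,x)=\eta(x(s))$. Here we understand those data to be measurable in the sense of section~\ref{S:Notation}, as is needed for the expected cost to be defined. We also set $f$, $\lambda$, and $\ell$ equal to zero on the null set of times that is excluded in \cite[Assumption~4.1~(i)]{BK}.
\end{remark}

The \emph{data truncated at level $R$} are obtained by replacing $x$ with $\pi_Rx$ in $f$, $q$, $\ell$, and $h$. If Assumption~\ref{A:Data} holds and $A$ is compact, then they satisfy Assumption~\ref{A:Bounded}~(a).

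\subsection{The flow and related notation}
Let Assumption~\ref{A:Bounded} hold. Denote by $\cA$ the set of Borel functions $\alpha:[0,T]\to A$, identified if they agree a.e. It carries the $\sigma$-field generated by the maps $\alpha\mapsto\int_0^T\eta(t,\alpha(t))\,\dd t$ with $\eta$ bounded and Borel, and it is a Borel space \cite[Lemma~1]{Yush}. For $(s,x,\alpha)\in\Lambda\times\cA$, let $\phi=\phi^{s,x,\alpha}$ solve
\[
\phi'(t)=f(t,\phi,\alpha(t))\ \text{ a.e.\ on }(s,T),\qquad\phi=x\ \text{ on }[0,s].
\]
Osgood's lemma gives uniqueness. For existence, stop the path inside $f$ at time $(t-1/n)\vee s$. The resulting approximations lie in $\cX^L(s,x)$, and each of their limit points is a solution. Hence they converge to $\phi$, which is therefore measurable in $(s,x,\alpha)$.

For $\psi\in\mathcal{C}$, put
\begin{align*}
\chi(t)=\chi^{s,x,\alpha}(t)&:=\exp\Bigl(-\int_s^t\lambda(r,\phi,\alpha(r))\,\dd r\Bigr),\\
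\ell^\psi(t,x,a)&:=\ell(t,x,a)+\int\psi(t,x\otimes_te)\,q(t,x,a,\dd e),\\
J^\psi(s,x,\alpha)&:=\chi(T)\,h(\phi)+\int_s^T\chi(t)\,\ell^\psi(t,\phi,\alpha(t))\,\dd t.
\end{align*}
The functions $\ell^\psi$ and $J^\psi$ are bounded and measurable.

\begin{lemma}\label{L:J}
Let $\psi\in\mathcal{C}$.

(i) For every $t$, the function $\ell^\psi$ is continuous in $(x,a)$.

(ii) If $(s_n,x_n)\to(s,x)$ and $\alpha_n\to\alpha$ a.e., then $J^\psi(s_n,x_n,\alpha_n)\to J^\psi(s,x,\alpha)$.

(iii) In case (b), if $\psi$ is Lipschitz in $x$, then so are $\ell^\psi$ and $J^\psi$, uniformly in $a$ and $\alpha$.
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{L:Fatou} to $g_n(e)=\pm\psi(t,x_n\otimes_te)$.

(ii) By Lemma~\ref{L:Compact}, dominated convergence, and uniqueness of the flow, $\phi^{s_n,x_n,\alpha_n}$ converges uniformly to $\phi^{s,x,\alpha}$. Now use (i) and dominated convergence.

(iii) The bounded function $\psi(t,x\otimes_te)$ is Lipschitz in both $x$ and $e$, which gives the claim for $\ell^\psi$. By Gronwall's inequality, $\norm{\phi^{s,x,\alpha}-\phi^{s,\tilde x,\alpha}}_T\le C\norm{x-\tilde x}_s$ with $C$ independent of $s$ and $\alpha$. Since $\lambda$, $\ell^\psi$, and $h$ are bounded and Lipschitz, the claim for $J^\psi$ follows.
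\end{proof}

\subsection{The optimal control problem}\label{SS:Problem}
We use the policies of \cite{BK}. First let Assumption~\ref{A:Bounded} hold, fix $(s,x)\in\Lambda$, and put $(T_0,E_0):=(s,x(s))$ and $X:=x$ on $[0,s]$. A \emph{policy} $\ba$ is a sequence of universally measurable stochastic kernels. The $n$-th kernel selects $\alpha_n\in\cA$ given $(T_j,E_j)_{j\le n}$ and $(\alpha_j)_{j<n}$. From time $T_n$ on, the process $X$ follows $\phi_n:=\phi^{T_n,X,\alpha_n}$, and the action is $\bar\alpha(t):=\alpha_n(t)$. The conditional law of the next jump $(T_{n+1},E_{n+1})$ on $(T_n,T]\times\R^d$ is
\begin{equation}\label{E:Law}
\chi^{T_n,X,\alpha_n}(t)\,q(t,\phi_n,\alpha_n(t),\dd e)\,\dd t,
\end{equation}
and $X(T_{n+1}):=E_{n+1}$. With the remaining probability, $T_{n+1}=T_{n+2}=\dots=\infty$. Since $\lambda$ is bounded, there are a.s.\ finitely many jumps. We write $\Prob^{s,x,\ba}$ and $\E^{s,x,\ba}$ for the resulting law and expectation. The \emph{value function} is
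\begin{equation}\label{E:Value}
V(s,x):=\inf_{\ba}\E^{s,x,\ba}\Bigl[\int_s^T\ell(t,X,\bar\alpha(t))\,\dd t+h(X)\Bigr].
\end{equation}
By \eqref{E:Law} and Fubini's theorem, every measurable non-anticipating $Z\ge0$ satisfies
\begin{equation}\label{E:Compensation}
\E^{s,x,\ba}\int_s^T\!\!\int Z(t,X,e)\,q(t,X,\bar\alpha(t),\dd e)\,\dd t=\E^{s,x,\ba}\!\!\sum_{n\ge1:\,T_n\le T}\!\!Z(T_n,\phi_{n-1},E_n).
\end{equation}

Now let $A$ be compact and let only Assumption~\ref{A:Data} hold. For every $R$, the same construction defines $X$ up to and including the time $\tau_R\wedge T$, where
\[
\tau_R:=\inf\{t\in[s,T]:\norm{X}_t\ge R\},\qquad\inf\emptyset:=\infty.
\]
Indeed, until that time it uses only the data truncated at level $R$. Put $X^*:=\norm{X}_T$ if $\tau_R=\infty$ for some $R$. Otherwise we say that $X$ \emph{explodes}, and we put $X^*:=\infty$. Thus $\{X^*\ge R\}=\{\tau_R\le T\}$, and truncation at level $R$ does not change the law of $X^*\wedge R$.

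We consider two conditions, each required for all $(s,x)\in\Lambda$:
\begin{gather}
\sup_{\ba}\E^{s,x,\ba}[\rho(X^*)]\le K_1\,\rho(\norm{x}_s)\quad\text{with $K_1$ independent of $(s,x)$},\tag{M}\label{E:M}\\
\eps_R(s,x):=\sup_{\ba}\E^{s,x,\ba}\bigl[\rho(X^*)\,\bfone_{\{X^*\ge R\}}\bigr]\to0\quad\text{as }R\to\infty.\tag{N}\label{E:N}
\end{gather}
If $\rho\equiv1$, then \eqref{E:M} always holds and \eqref{E:N} is \eqref{E:Intro:N}. In general, \eqref{E:N} excludes explosion, and then \eqref{E:M} ensures that \eqref{E:Value} defines a finite function.

\begin{example}\label{Ex:Lyapunov}
Let $p\ge1$, $0\le\gamma<1$, and $\rho(r)=(1+r^p)^\gamma$. Suppose that
\[
\abs{f(t,x,a)}\le C(1+\norm{x}_t),\qquad\int(\abs{e}^p-\norm{x}_t^p)^+\,q(t,x,a,\dd e)\le C(1+\norm{x}_t^p).
\]
Put $Y_t:=1+\norm{X}^p_{t\wedge\tau_R}$. By \eqref{E:Compensation}, $\E Y_t\le Y_s+C'\int_s^t\E[Y_r\bfone_{\{r<\tau_R\}}]\,\dd r$, where $C'$ depends only on $C$ and $p$. Gronwall's inequality and monotone convergence give $\E[1+(X^*)^p]\le\ee^{C'T}(1+\norm{x}_s^p)$. Hence \eqref{E:M} and \eqref{E:N} hold. If the jump sizes are bounded and $f$ and $\lambda$ grow at most linearly, this applies to every $p$, so all costs of polynomial growth are allowed.
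\end{example}

\section{Non-local path-dependent Hamilton--Jacobi equations}\label{S:HJB}

We study the terminal-value problem
\begin{equation}\label{E:TVP}
-\partial_tu-H^u(t,x,u,\partial_xu)=0\ \text{ on }[0,T)\times\Omega,\qquad u(T,\cdot)=h,
\end{equation}
where
\[
H^\psi(t,x,y,z):=H\bigl(t,x,y,z,\psi(t,x\otimes_t\cdot)\bigr).
\]
The last argument of $H$ is a Borel function on $\R^d$. Note that $\psi(t,x\otimes_t\cdot)$ is Borel whenever $\psi$ is semicontinuous. The main example is
\begin{equation}\label{E:Isaacs}
\begin{split}
H(t,x,y,z,\eta)=\inf_{a_1\in A_1}\sup_{a_2\in A_2}\Bigl\{&\ell(t,x,a)+f(t,x,a)\cdot z\\
&+\int[\eta(e)-y]\,q(t,x,a,\dd e)\Bigr\}
\end{split}
\end{equation}
with $A=A_1\times A_2$ and $a=(a_1,a_2)$. If $A_2$ is a singleton, we speak of the \emph{Bellman case}; then \eqref{E:TVP} is \eqref{E:Intro}. Policies always take their actions in all of $A$.

\subsection{Path derivatives, viscosity solutions, and minimax solutions}
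As in \cite{BK}, we use Kim's coinvariant derivatives. We write $\varphi\in C^{1,1}(\Lambda_s)$ if $\varphi:\Lambda_s\to\R$ is continuous and there are continuous functions $\partial_t\varphi$ and $\partial_x\varphi$ on $\Lambda_s$ such that
\[
\varphi(t,x)-\varphi(t_0,x)=\int_{t_0}^t[\partial_t\varphi(r,x)+\partial_x\varphi(r,x)\cdot x'(r)]\,\dd r
\]
whenever $s\le t_0<t\le T$ and $x\in\Omega$ is Lipschitz on $[t_0,T]$.

The next two definitions concern the local equation $-\partial_tu-F(t,x,u,\partial_xu)=0$ for a function $F:\Lambda\times\R\times\R^d\to\R$. The first follows the idea of Ishii \cite{Ishii} and of Lions and Perthame \cite{LP} of adding the primitive of a measurable function of time to the test function. As is common for PPDEs, extrema are taken forward in time.

\begin{definition}\label{D:Viscosity}
Let $O\subset\Lambda$ be open. A u.s.c.\ function $u:\Lambda\to\R$ is a \emph{viscosity subsolution for $F$ in $O$} if the following holds. Let $(t_0,x_0)\in O$ with $t_0<T$, let $\varphi\in C^{1,1}(\Lambda_{t_0})$, and let $b:[t_0,T]\to\R$ be bounded and Lebesgue measurable. If
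\[
(t,x)\mapsto u(t,x)-\varphi(t,x)-\int_{t_0}^tb(r)\,\dd r
\]
has a local maximum on $\Lambda_{t_0}$ at $(t_0,x_0)$, then
\begin{equation}\label{E:Viscosity}
\partial_t\varphi(t_0,x_0)+\limsup_{\substack{(t,x)\to(t_0,x_0)\\ t>t_0}}\bigl[b(t)+F(t,x,u(t_0,x_0),\partial_x\varphi(t_0,x_0))\bigr]\ge0.
\end{equation}
If $O$ is not mentioned, then $O=\Lambda$.
\end{definition}

\begin{definition}\label{D:Minimax}
Fix $L\ge0$. A \emph{$z$-characteristic from $(t_0,x_0,y_0)$ on $[t_0,t_1]$} consists of a path $x\in\cX^L(t_0,x_0)$ and an absolutely continuous $y:[t_0,t_1]\to\R$ with
\[
y(t_0)=y_0,\qquad y'(t)=x'(t)\cdot z-F(t,x,y(t),z)\quad\text{a.e.}
\]
A u.s.c.\ function $u$ is a \emph{minimax subsolution for $F$} if, for all $t_0<T$, $x_0\in\Omega$, $y_0\le u(t_0,x_0)$, and $z\in\R^d$, there is such a pair on $[t_0,T]$ with $y(t)\le u(t,x)$ for all $t$.
\end{definition}

In either sense, $v$ is a \emph{supersolution} for $F$ if $-v$ is a subsolution for the function $-F(t,x,-y,-z)$. A \emph{solution} is both a sub- and a supersolution. A \emph{subsolution of \eqref{E:TVP}} is a subsolution $u$ for $F=H^u$ with $u(T,\cdot)\le h$, and likewise for supersolutions. The minimax notions are those of \cite{BK} without the Lipschitz requirement.

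\begin{lemma}\label{L:Criterion}
Let $t_0<T$, and let $F$ be Lipschitz in $y$, uniformly for $(t,x)$ near $(t_0,x_0)$. Suppose that, for every $z$, there are $t_1>t_0$, $L'\ge0$, $x\in\cX^{L'}(t_0,x_0)$, and an absolutely continuous $y$ on $[t_0,t_1]$ with
\[
y(t_0)=u(t_0,x_0),\qquad y(t)\le u(t,x),\qquad y'(t)\ge x'(t)\cdot z-F(t,x,y(t),z)\ \text{ a.e.}
\]
Then \eqref{E:Viscosity} holds for every pair $(\varphi,b)$ as in Definition~\ref{D:Viscosity}. In particular, for such $F$, minimax subsolutions are viscosity subsolutions.
\end{lemma}

\begin{proof}
Take $z=\partial_x\varphi(t_0,x_0)$. For $t$ near $t_0$, the maximum property gives
\[
0\le\int_{t_0}^t[\partial_t\varphi(r,x)+\partial_x\varphi(r,x)\cdot x'(r)+b(r)-y'(r)]\,\dd r.
\]
For a.e.\ $r$, the integrand is at most $\partial_t\varphi(t_0,x_0)+b(r)+F(r,x,u(t_0,x_0),z)+o(1)$ as $r\downarrow t_0$. Divide by $t-t_0$ and let $t\downarrow t_0$.
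\end{proof}

\subsection{Local equations}
We use the following conditions, with constants $C,L\ge0$.

\begin{itemize}
\item[(F1)] For all $(y,z)$, the function $F(\cdot,\cdot,y,z)$ is measurable and non-anticipating, and it is continuous in $x$ for every $t$. Moreover, $\abs{F(t,x,0,0)}\le C$.
\item[(F2)] $F(t,x,y,z)-F(t,x,\tilde y,\tilde z)\le C(\tilde y-y)^++L(1+\norm{x}_t)\abs{z-\tilde z}$.
\item[(F3)] For every compact $K\subset\Omega$ and every $R>0$, the function
\begin{align*}
\omega(t,\delta):=\sup\bigl\{&\abs{F(t,x,y,z)-F(t,\tilde x,y,z)}:\\
&x,\tilde x\in K,\ \abs{y}\le R,\ (1+\abs{z})\,\varpi(\norm{x-\tilde x}_t)<\delta\bigr\}
\end{align*}
is bounded on $[0,T]\times(0,1]$, and $\omega(t,\delta)\to0$ as $\delta\downarrow0$ for every $t$.
\end{itemize}
These conditions are preserved when $F$ is replaced by $-F(t,x,-y,-z)$. Hence every statement on subsolutions has a counterpart for supersolutions. Characteristics are taken with the constant $L$ of (F2). The following three theorems are proved in appendix~\ref{S:Local}.

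\begin{theorem}\label{T:Equiv}
Assume (F1) and (F2). Let $u$ be a bounded viscosity subsolution for $F$ in $O$. Let $t_0<t_1\le T$ and $x_0\in\Omega$, and put
\[
c^*:=(L+2)(1+\norm{x_0}_{t_0})\,\ee^{(L+2)T}.
\]
Suppose that $O$ contains the closed ball of radius $(1+c^*)(t_1-t_0)$ about $(t_0,x_0)$. Then, for all $z$ and $y_0\le u(t_0,x_0)$, there is a $z$-characteristic from $(t_0,x_0,y_0)$ on $[t_0,t_1]$ with $y(t)\le u(t,x)$ for all $t\in[t_0,t_1]$.

In particular, a bounded function is a viscosity subsolution for $F$ if and only if it is a minimax subsolution for $F$.
\end{theorem}

\begin{theorem}\label{T:LocalComp}
Assume (F1)--(F3). Let $u$ be a bounded viscosity subsolution and $v$ a bounded viscosity supersolution for $F$ in $O$. If $u\le v$ outside $O$ and at time $T$, then $u\le v$ on $\Lambda$.
\end{theorem}

\begin{theorem}\label{T:LocalEx}
Assume (F1)--(F3), and let $h$ be bounded, continuous, and measurable. Then there is a unique bounded viscosity solution $u[F,h]$ for $F$ with terminal value $h$, and it belongs to $\mathcal{C}$. If three such pairs satisfy $h_1\le h_2+h_3$ and
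\[
F_1(t,x,y+\tilde y,z+\tilde z)\le F_2(t,x,y,z)+F_3(t,x,\tilde y,\tilde z)
\]
identically, then $u[F_1,h_1]\le u[F_2,h_2]+u[F_3,h_3]$.
\end{theorem}

\subsection{The operator $G$ and general Hamiltonians}
Let $h$ be bounded, continuous, and measurable. Following \cite{DF,BK}, we freeze the non-local term and put $G\psi:=u[H^\psi,h]$ whenever $H^\psi$ satisfies (F1)--(F3).

\begin{assumption}\label{A:H}
(i) For all bounded Borel functions $\eta$, $\tilde\eta$,
\begin{align*}
&H(t,x,y,z,\eta)-H(t,x,\tilde y,\tilde z,\tilde\eta)\\
&\qquad\le C(\tilde y-y)^++L(1+\norm{x}_t)\abs{z-\tilde z}+C\sup(\eta-\tilde\eta)^+.
\end{align*}

(ii) There is a set $\mathcal{C}_0\subset\mathcal{C}$ with $0\in\mathcal{C}_0$ such that, for every $\psi\in\mathcal{C}_0$, the function $H^\psi$ satisfies (F1) and (F3), with bounds that may depend on $\psi$, and $G\psi\in\mathcal{C}_0$.
\end{assumption}

If $\mathcal{C}_0=\mathcal{C}$, then the last requirement holds automatically.

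\begin{theorem}\label{T:General}
Under Assumption~\ref{A:H}, the following holds.

(i) The iterates $G^n0$ converge uniformly to a function $U\in\mathcal{C}$, which is a viscosity solution and a minimax solution of \eqref{E:TVP}.

(ii) Let $u$ be a bounded viscosity subsolution for $H^u$ in an open set $O$. If $u\le U$ outside $O$ and at time $T$, then $u\le U$. The symmetric statement holds for supersolutions.

In particular, $u\le U\le v$ for every bounded subsolution $u$ and every bounded supersolution $v$ of \eqref{E:TVP}, in the viscosity sense or in the minimax sense.
\end{theorem}

\begin{proof}
(i) Suppose that $G\psi$ and $G\tilde\psi$ are defined, and put $g(t):=C\sup_{\Lambda_t}\abs{\psi-\tilde\psi}$. This function is monotone, hence Borel, and $\abs{H^\psi-H^{\tilde\psi}}\le g(t)$. By Lemma~\ref{L:Criterion}, $u[g,0](t,x)=\int_t^Tg(r)\,\dd r$. Thus Theorem~\ref{T:LocalEx} gives
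\begin{equation}\label{E:Contraction}
\sup_{\Lambda_t}\abs{G\psi-G\tilde\psi}\le C\int_t^T\sup_{\Lambda_r}\abs{\psi-\tilde\psi}\,\dd r.
\end{equation}
With $\psi_n:=G^n0$, we get $\sup\abs{\psi_{n+1}-\psi_n}\le\sup\abs{\psi_1}\,(CT)^n/n!$. So $\psi_n$ converges uniformly to some $U\in\mathcal{C}$, and $H^{\psi_n}\to H^U$ uniformly. Therefore $H^U$ satisfies (F1)--(F3), and \eqref{E:Contraction} gives $GU=U$. Hence $U$ is a viscosity solution of \eqref{E:TVP}. By Theorem~\ref{T:Equiv}, it is a minimax solution.

(ii) Put $m(t):=\sup_{\Lambda_t}(u-U)^+$ and $F:=H^U+Cm(t)$. Then $F$ satisfies (F1)--(F3) and $H^u\le F$. So $u$ is a viscosity subsolution for $F$ in $O$. The function $U+C\int_t^Tm(r)\,\dd r$ is a viscosity supersolution for $F$. Indeed, if $(\varphi,b)$ is a test pair for this function, then $(\varphi,b+Cm)$ is one for $U$, and $H^U$ is non-increasing in $y$. Theorem~\ref{T:LocalComp} now yields $m(t)\le C\int_t^Tm(r)\,\dd r$. Thus $m=0$.

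The last assertion follows from (ii) with $O=\Lambda$ and from Lemma~\ref{L:Criterion}.
\end{proof}

\subsection{The value function for bounded data}

\begin{theorem}\label{T:Bounded}
Let Assumption~\ref{A:Bounded} hold and let $H$ be given by \eqref{E:Isaacs}. In case (b), let $A_2$ be a singleton.

(i) $H$ satisfies Assumption~\ref{A:H}, so that Theorem~\ref{T:General} applies.

(ii) In the Bellman case, the solution $U$ equals the value function $V$.

(iii) In case (a), let $\tilde U$ be the solution for the same $f$ and $q$ and for other costs $\tilde\ell$, $\tilde h$ as in Assumption~\ref{A:Bounded}. Then
\begin{equation}\label{E:Domination}
(U-\tilde U)(s,x)\le\sup_{\ba}\E^{s,x,\ba}\Bigl[\int_s^T(\ell-\tilde\ell)(t,X,\bar\alpha(t))\,\dd t+(h-\tilde h)(X)\Bigr].
\end{equation}
\end{theorem}

\begin{proof}
In case (a), let $\mathcal{C}_0:=\mathcal{C}$. In case (b), let $\mathcal{C}_0$ consist of all $\psi\in\mathcal{C}$ that are Lipschitz in $x$. Assumption~\ref{A:H}~(i) follows from the bounds on $\lambda$ and $f$. In Steps~1 and~2, fix $\psi\in\mathcal{C}_0$, and put $F:=H^\psi$ and
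\[
\cL(t,x,a,y,z):=\ell^\psi(t,x,a)+f(t,x,a)\cdot z-\lambda(t,x,a)\,y.
\]

\textit{Step 1 ($F$ satisfies (F1) and (F3)).} Fix $t$ and a compact $K\subset\Omega$. The bounded functions $\ell^\psi(t,\cdot,a)$ and $\lambda(t,\cdot,a)$ are uniformly continuous on $K$, uniformly in $a$. This follows from Lemma~\ref{L:J}~(i) and the compactness of $K\times A$ in case (a), and from Lemma~\ref{L:J}~(iii) in case (b). The term $f\cdot z$ contributes at most a constant times $\delta$ to $\omega(t,\delta)$. This gives (F3) and continuity in $x$. The function $F$ is measurable because the extrema in \eqref{E:Isaacs} can be taken over countable dense sets.

\medskip

\textit{Step 2 (in the Bellman case, $G\psi=w:=\inf_{\alpha\in\cA}J^\psi(\cdot,\alpha)$).} Fix $\alpha$. The function $J^\psi(\cdot,\alpha)$ is continuous by Lemma~\ref{L:J}. Along $\phi=\phi^{t_0,x_0,\alpha}$, the function $y(t):=J^\psi(t,\phi,\alpha)$ satisfies, for every $z$,
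\[
y'=\lambda y-\ell^\psi=\phi'\cdot z-\cL(t,\phi,\alpha(t),y,z)\le\phi'\cdot z-F(t,\phi,y,z).
\]
By Lemma~\ref{L:Criterion}, $J^\psi(\cdot,\alpha)$ is a supersolution for $F$. So $G\psi\le w$ by Theorem~\ref{T:LocalComp}.

For the converse, it suffices to show that the u.s.c.\ function $w$ is a subsolution for $F$. Fix $t_0<T$, $x_0$, and $z$, and let $s_k:=t_0+k(T-t_0)/n$. We construct $\alpha_n\in\cA$, the path $x_n:=\phi^{t_0,x_0,\alpha_n}$, and the solution $y_n$ of
\[
y_n'=\lambda(t,x_n,\alpha_n(t))\,y_n-\ell^\psi(t,x_n,\alpha_n(t)),\qquad y_n(t_0)=w(t_0,x_0),
\]
one interval at a time. For $t\in[s_k,s_{k+1})$, let $\alpha_n(t)$ be the first element $a$ of a fixed dense sequence in $A$ with
\[
\cL(t,x_n(\cdot\wedge s_k),a,y_n(s_k),z)\le F(t,x_n(\cdot\wedge s_k),y_n(s_k),z)+1/n.
\]
Write $\chi:=\chi^{t_0,x_0,\alpha_n}$. Using $\alpha_n$ until time $t$ and an arbitrary control afterwards gives
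\[
w(t_0,x_0)\le\chi(t)\,w(t,x_n)+\int_{t_0}^t\chi(r)\,\ell^\psi(r,x_n,\alpha_n(r))\,\dd r.
\]
With $y_n(t)$ in place of $w(t,x_n)$, this is an equality. Hence $y_n(t)\le w(t,x_n)$.

The $y_n$ are equi-Lipschitz, so a subsequence of $(x_n,y_n)$ converges uniformly to some $(x,y)$. By the uniformity in $a$ noted in Step~1, we have $\cL(t,x_n,\alpha_n(t),y_n(t),z)\to F(t,x,y(t),z)$ boundedly for $t<T$. Since $y_n'=x_n'\cdot z-\cL$, the pair $(x,y)$ is a $z$-characteristic. As $w$ is u.s.c., $y(t)\le w(t,x)$. Lemma~\ref{L:Criterion} completes this step.

In case (b), Lemma~\ref{L:J}~(iii) now shows that $G\psi\in\mathcal{C}_0$. So (i) holds in both cases.

\medskip

\textit{Step 3 (proof of (ii)).} Apply Step~2 to $\psi=G^n0$ and let $n\to\infty$. This gives $U=\inf_\alpha J^U(\cdot,\alpha)$. Fix $(s,x)$ and a policy, and put
\[
Y_n:=\int_s^{T_n\wedge T}\ell(t,X,\bar\alpha(t))\,\dd t+U(T_n\wedge T,X).
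\]
By \eqref{E:Law},
\[
\E[Y_{n+1}-Y_n]=\E\bigl[\bfone_{\{T_n\le T\}}\bigl(J^U(T_n,X,\alpha_n)-U(T_n,X)\bigr)\bigr]\ge0.
\]
The $Y_n$ are uniformly bounded and are eventually equal to the total cost. Since $Y_0=U(s,x)$, we obtain $U\le V$.

Enumerate the step functions with rational break points and with values in a countable dense subset of $A$. Every $\alpha\in\cA$ is an a.e.\ limit of such functions. By Lemma~\ref{L:J}~(ii), given $\eps>0$, we may therefore let $\alpha_n$ be the first of them with $J^U(T_n,X,\alpha_n)\le U(T_n,X)+2^{-n-1}\eps$. This rule is measurable, and the resulting policy has expected cost at most $U(s,x)+\eps$. Thus $U=V$.

\medskip

\textit{Step 4 (proof of (iii)).} Define $\hat H$ as in \eqref{E:Isaacs}, but with $\sup_{a\in A}$ in place of $\inf\sup$ and with running cost $\ell-\tilde\ell$. Let $\hat U$ be the corresponding solution with terminal value $h-\tilde h$. By (ii), applied to $-\hat U$, the right-hand side of \eqref{E:Domination} equals $\hat U(s,x)$. Let $\tilde H$ be the Hamiltonian of $\tilde U$. If $\psi\le\tilde\psi+\hat\psi$, then
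\[
H^\psi(t,x,y+\hat y,z+\hat z)\le\tilde H^{\tilde\psi}(t,x,y,z)+\hat H^{\hat\psi}(t,x,\hat y,\hat z).
\]
By Theorem~\ref{T:LocalEx} and induction, the three sequences of iterates satisfy $\psi_n\le\tilde\psi_n+\hat\psi_n$. Let $n\to\infty$.
\end{proof}

\section{Locally bounded data}\label{S:Main}

In this section, Assumption~\ref{A:Data} holds, $A=A_1\times A_2$ is compact, and $H$ is given by \eqref{E:Isaacs}. Let $\cG_\rho$ be the set of all $u:\Lambda\to\R$ with $\abs{u(t,x)}\le\kappa\,\rho(\norm{x}_t)$ for some constant $\kappa$. By Assumption~\ref{A:Data}~(iii), $H^u$ is well defined for semicontinuous $u\in\cG_\rho$. We say that \emph{comparison holds in $\cG_\rho$} if $u\le v$ whenever $u\in\cG_\rho$ is a viscosity subsolution and $v\in\cG_\rho$ is a viscosity supersolution of \eqref{E:TVP}.

\begin{theorem}\label{T:Main}
(i) If \eqref{E:N} holds, then comparison holds in $\cG_\rho$.

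(ii) If \eqref{E:M} and \eqref{E:N} hold, then \eqref{E:TVP} has a unique viscosity solution in $\cG_\rho$. In the Bellman case, this solution is the value function $V$.

(iii) In the Bellman case and under \eqref{E:M}, comparison holds in $\cG_\rho$ if and only if \eqref{E:N} holds.
\end{theorem}

For $\rho\equiv1$, this is the statement in the introduction. Part (iii) applies to each fixed pair of costs $(\ell,h)$.

\subsection{The comparison principle}

\begin{proof}[Proof of Theorem~\ref{T:Main}~(i)]
Let $u$ and $v$ be as above. Choose $\kappa\ge K_0(1+T)$ with $\abs{u},\abs{v}\le\kappa\rho(\norm{x}_t)$. Given $R>0$, choose $R<R_1<R_2$ with $\rho(R_2)\le2\rho(R)$.

\medskip

\textit{Step 1 (two bounded problems).} Take continuous functions $\theta_1,\theta_2:\R_+\to[0,1]$ such that $\theta_1=0$ on $[0,R]$ and $\theta_1=1$ on $[R_1,\infty)$, while $\theta_2=1$ on $[0,R_1]$ and $\theta_2=0$ on $[R_2,\infty)$. Put $g(e):=(\rho(\abs{e})-\rho(R_2))^+$ and
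\[
k(t,x,a):=\theta_2(\norm{x}_t)\int g(e)\,q(t,\pi_{R_2}x,a,\dd e),\qquad j(x):=2\rho(R_2)\,\theta_1(\norm{x}_T).
\]
Truncate the data at level $R_2$, and then add $\pm\kappa k$ to the running cost and $\pm\kappa j$ to the terminal cost. The new data satisfy Assumption~\ref{A:Bounded}~(a). Let $H_\pm$ be their Hamiltonians and $U_\pm$ their solutions.

If $\norm{x}_t\ge R_1$, then $j(X)=2\rho(R_2)$ for the process started at $(t,x)$. The solution for zero costs is $0$. So \eqref{E:Domination} gives
\begin{equation}\label{E:Outside}
\pm U_\pm\ge2\kappa\rho(R_2)-K_0(1+T)\rho(R_2)\ge\kappa\rho(R_2)\quad\text{outside }O_{R_1}.
\end{equation}

\textit{Step 2 ($u\le U_+$ and $v\ge U_-$ on $O_{R_1}$).} Let $\tilde u$ be the projection of $u$ onto the interval $[-\kappa\rho(R_2),\kappa\rho(R_2)]$. It is bounded and u.s.c., and it equals $u$ on $O_{R_1}$. For $(t,x)\in O_{R_1}$, the growth bound on $u$ gives
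\[
u(t,x\otimes_te)\le\tilde u(t,x\otimes_te)+\kappa g(e).
\]
Hence $H^u\le H_+^{\tilde u}$ on $O_{R_1}$, and $\tilde u$ is a viscosity subsolution for $H_+^{\tilde u}$ in $O_{R_1}$. By \eqref{E:Outside} and $u(T,\cdot)\le h$, we have $\tilde u\le U_+$ outside $O_{R_1}$ and at time $T$. Theorem~\ref{T:General}~(ii) yields $\tilde u\le U_+$. The argument for $v$ is symmetric.

\medskip

\textit{Step 3 (conclusion).} Let $(s,x)\in O_R$. By Step~2 and \eqref{E:Domination},
\[
(u-v)(s,x)\le2\kappa\sup_{\ba}\E^{s,x,\ba}\Bigl[\int_s^Tk(t,X,\bar\alpha(t))\,\dd t+j(X)\Bigr],
\]
where $X$ is the process for the data truncated at level $R_2$. By \eqref{E:Compensation}, the integral may be replaced by
\[
\sum_{n\ge1:\,T_n\le T}\theta_2(\norm{\phi_{n-1}}_{T_n})\,g(E_n).
\]
A term of this sum vanishes unless $\norm{\phi_{n-1}}_{T_n}<R_2<\abs{E_n}$, which forces $T_n=\tau_{R_2}$. So the sum and $j(X)$ depend only on the process stopped at $\tau_{R_2}$, whose law is the same for the original data. For those data, the sum is at most $\rho(X^*)\bfone_{\{X^*\ge R\}}$, and $j(X)\le4\rho(R)\bfone_{\{X^*\ge R\}}$. Therefore
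\[
(u-v)(s,x)\le10\,\kappa\,\eps_R(s,x).
\]
Let $R\to\infty$.
\end{proof}

\subsection{Existence and uniqueness}
We need a stability result. It uses neither \eqref{E:M} nor \eqref{E:N}.

\begin{lemma}\label{L:Stability}
Let $u_n\in\mathcal{C}$ satisfy $\abs{u_n(t,x)}\le\kappa\rho(\norm{x}_t)$ with $\kappa$ independent of $n$. Suppose that, for every $R$ and all large $n$, the function $u_n$ is a viscosity solution for $H^{u_n}$ in $O_R$, and $u_n(T,x)=h(x)$ for $\norm{x}_T<R$. Then $\overline u:=\ulim u_n$ is a viscosity subsolution and $\underline u:=\llim u_n$ is a viscosity supersolution of \eqref{E:TVP}. Both belong to $\cG_\rho$.
\end{lemma}

\begin{proof}
Let $x_n\to x$ in $\Omega$, $y_n\to y$, and $a^n\to a$. Apply Lemma~\ref{L:Fatou} to the measures $\rho(\abs{e})\,q(t,x_n,a^n,\dd e)$ and to the uniformly bounded functions $u_n(t,x_n\otimes_te)/\rho(\abs{e})$. This gives
\[
\limsup_n\int u_n(t,x_n\otimes_te)\,q(t,x_n,a^n,\dd e)\le\int\overline u(t,x\otimes_te)\,q(t,x,a,\dd e).
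\]
Fix $a_1$ and pass to a convergent subsequence of maximizers $a_2^n$ in \eqref{E:Isaacs}. Then take the infimum over $a_1$. We obtain
\begin{equation}\label{E:Hlimit}
\limsup_nH^{u_n}(t,x_n,y_n,z)\le H^{\overline u}(t,x,y,z).
\end{equation}
Likewise, passing to a convergent subsequence of minimizers $a_1^n$ and then fixing $a_2$ gives $\liminf_nH^{u_n}(t,x_n,y_n,z)\ge H^{\underline u}(t,x,y,z)$. The rest of the proof is symmetric, and we treat only $\overline u$.

Fix $(t_0,x_0)$ and $z$. After passing to a subsequence, choose $(t_n,\xi_n)\to(t_0,x_0)$ with $u_n(t_n,\xi_n)\to\overline u(t_0,x_0)$. Let $R:=\norm{x_0}_{t_0}+2$. The functions
\[
F_n(t,x,y,z):=H^{u_n}(t,\pi_Rx,y,z)
\]
satisfy (F1) and (F2) with constants independent of $n$. Their continuity in $x$ follows from the previous paragraph, applied to a constant sequence. They coincide with $H^{u_n}$ on $O_R$.

Let $t_1:=(t_0+\delta)\wedge T$, where $\delta>0$ is small and independent of $n$. For large $n$, Theorem~\ref{T:Equiv} gives $z$-characteristics $(x_n,y_n)$ from $(t_n,\xi_n,u_n(t_n,\xi_n))$ on $[t_n,t_1]$ with $y_n(t)\le u_n(t,x_n)$ and $(t,x_n)\in O_R$. If $t_n=T$, we take the trivial pair. The $y_n$ are equi-Lipschitz. By Lemma~\ref{L:Compact}, a subsequence converges to a pair $(x,y)$ with $y(t_0)=\overline u(t_0,x_0)$ and $y(t)\le\overline u(t,x)$ on $[t_0,t_1]$.

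If $t_0=T$, then $\overline u(T,x_0)=\lim y_n(T)\le\lim h(x_n)=h(x_0)$. If $t_0<T$, then Fatou's lemma and \eqref{E:Hlimit} give, for a.e.\ $t\in(t_0,t_1)$,
\[
y'(t)\ge x'(t)\cdot z-\limsup_nH^{u_n}(t,x_n,y_n(t),z)\ge x'(t)\cdot z-H^{\overline u}(t,x,y(t),z).
\]
Now apply Lemma~\ref{L:Criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}~(ii)]
Let $U_n$ be the solution for the data truncated at level $n$. Comparing with zero costs in \eqref{E:Domination} and using \eqref{E:M}, we obtain
\begin{equation}\label{E:Growth}
\abs{U_n(s,x)}\le K_0(1+T)\sup_{\ba}\E^{s,x,\ba}[\rho(X^*\wedge n)]\le K_2\,\rho(\norm{x}_s),
\end{equation}
where $K_2:=K_0K_1(1+T)$. By Lemma~\ref{L:Stability} and part (i), $\ulim U_n\le\llim U_n$. So these two limits agree, and $U_n$ converges pointwise to a viscosity solution in $\cG_\rho$. It is unique by part (i).

In the Bellman case, $U_n$ is the value function of the truncated problem, by Theorem~\ref{T:Bounded}~(ii). Under any policy, the truncated and the original problem incur the same expected cost on $\{\tau_n=\infty\}$. Hence $\abs{U_n-V}\le2K_0(1+T)\,\eps_n$, which tends to zero pointwise.
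\end{proof}

\subsection{Necessity of the non-explosion condition}

\begin{proof}[Proof of Theorem~\ref{T:Main}~(iii)]
Sufficiency is part (i). Suppose that \eqref{E:N} fails at $(s,x)$. Since $\eps_R$ is non-increasing in $R$, there is a $c>0$ with $\eps_n(s,x)>c$ for all $n$. By monotone convergence, there are $R_n>n$ and policies $\ba_n$ with
\[
\E^{s,x,\ba_n}\bigl[\rho(X^*\wedge R_n)\,\bfone_{\{X^*\ge n\}}\bigr]>c.
\]
We reward the controller for reaching level $n$. Fix $\kappa>0$ and put
\[
j_n(\xi):=\min\{1,(\norm{\xi}_T-n+1)^+\}\,\rho(\norm{\xi}_T\wedge R_n).
\]
Truncate the data at level $R_n$, subtract $\kappa j_n$ from the terminal cost, and let $v_n$ be the corresponding solution. By Theorem~\ref{T:Bounded}~(ii), $v_n$ is a value function. So \eqref{E:M} gives $\abs{v_n(t,\xi)}\le(K_2+\kappa K_1)\rho(\norm{\xi}_t)$ on $\Lambda$, and the policy $\ba_n$ gives
\[
v_n(s,x)\le K_2\,\rho(\norm{x}_s)-\kappa c.
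\]
On $O_{n-1}$, the modified data agree with the original ones. By Lemma~\ref{L:Stability}, the function $v:=\llim v_n\in\cG_\rho$ is a supersolution of \eqref{E:TVP}.

The bound \eqref{E:Growth} used only \eqref{E:M}. So $u:=\ulim U_n\in\cG_\rho$ is a subsolution of \eqref{E:TVP}, and $u(s,x)\ge-K_2\rho(\norm{x}_s)$. If $\kappa c>2K_2\rho(\norm{x}_s)$, then $u(s,x)>v(s,x)$, and comparison fails.
\end{proof}

\appendix

\section{Local equations with time-measurable Hamiltonians}\label{S:Local}

This appendix relies only on section~\ref{S:Notation} and Lemma~\ref{L:Criterion}.

\subsection{Smooth barriers and a variational principle}
The first lemma is a variant of Zhou's smooth substitute for the squared supremum norm \cite{Zhou1}, which corresponds to $g(t,e)=\abs{e}^2$.

\begin{lemma}\label{L:Max}
Let $g\in C^1(\R\times\R^d)$ be non-negative, and let $m:\Omega\to(0,\infty)$ be continuous with $m(x)=m(x(\cdot\wedge s))$. On $\Lambda_s$, put
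\[
M(t,x):=\max\Bigl\{m(x),\sup_{s\le r\le t}g(r,x(r))\Bigr\},\qquad\Psi(t,x):=M(t,x)+\frac{g(t,x(t))^2}{M(t,x)}.
\]
Then $M\le\Psi\le2M$ and $\Psi\in C^{1,1}(\Lambda_s)$. With $g$ and its derivatives evaluated at $(t,x(t))$, we have $\partial_t\Psi=(2g/M)\,\partial_tg$ and $\partial_x\Psi=(2g/M)\,\nabla g$.
\end{lemma}

\begin{proof}
The function $M$ is continuous and positive. Along a path that is Lipschitz on $[t_0,T]$, both $g$ and $M$ are Lipschitz functions of $t\in[t_0,T]$, and $\Psi'=(1-g^2/M^2)M'+2gg'/M$ a.e. The first term vanishes, because $M$ is locally constant on the open set $\{g<M\}$.
\end{proof}

\begin{lemma}\label{L:Barrier}
There is an absolute constant $C_*$ with the following property. For all $(s,\xi)\in\Lambda$, $c\ge0$, and $\eps>0$, there is a $\beta\in C^{1,1}(\Lambda_s)$ with $0\le\beta\le1$, $\beta(s,\xi)=0$,
\[
\partial_t\beta+c\abs{\partial_x\beta}\le0,\qquad\abs{\partial_t\beta}+\abs{\partial_x\beta}\le C_*(1+c)/\eps,
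\]
and such that $\beta(t,x)<1$ implies
\begin{equation}\label{E:Cone}
\abs{x(r)-\xi(r\wedge s)}\le\eps+c\,(r-s)^+\quad\text{for all }r\le t.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta:=\eps/3$ and apply Lemma~\ref{L:Max} with
\[
g(t,e):=\exp\frac{\sqrt{\abs{e-\xi(s)}^2+\eta^2}-c(t-s)}{\eta},\qquad m(x):=\exp\frac{\norm{x-\xi}_s}{\eta}.
\]
Then $\partial_tg=-cg/\eta$, $\abs{\nabla g}\le g/\eta$, and $\Psi(s,\xi)=2\ee<\ee^2$. Put $\beta:=\zeta(\Psi)$, where $\zeta$ is a fixed smooth non-decreasing function that equals $0$ on $(-\infty,\ee^2]$ and $1$ on $[\ee^3,\infty)$. The assertions on the derivatives follow, since $g\le M\le\ee^3$ wherever $\zeta'(\Psi)\ne0$. If $\beta<1$, then $M<\ee^3$, which implies \eqref{E:Cone}.
\end{proof}

The next lemma is a version of the smooth variational principles of \cite{BoP,DGZ}. Such principles were used for PPDEs in \cite{Zhou2,CGRR,GP}.

\begin{lemma}\label{L:Var}
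Let $S\subset\Lambda$ be closed and non-empty, let $w:S\to\R$ be u.s.c.\ and bounded above, and let $\eps>0$. Then there are $\hat p=(\hat t,\hat x)\in S$ and $\gamma\in C^{1,1}(\Lambda_{\hat t})$ such that $w(\hat p)>\sup_Sw-\eps$, $\abs{\partial_t\gamma}+\abs{\partial_x\gamma}\le\eps$, and $w-\gamma$ attains its maximum over $S\cap\Lambda_{\hat t}$ at $\hat p$.
\end{lemma}

\begin{proof}
Fix a smooth $\vartheta:\R\to[0,1]$ with $\vartheta(0)=1$ and $\vartheta=0$ on $[1,\infty)$. Given $p=(s,\xi)$, take $\beta$ from Lemma~\ref{L:Barrier} with $c=0$ and with $2^{-n}$ in place of $\eps$. Put
\[
\beta_{n,p}:=1-(1-\beta)\,\vartheta(2^n(t-s))\quad\text{on }\Lambda_s.
\]
This function takes values in $[0,1]$, vanishes at $p$, and equals $1$ at distance greater than $2^{1-n}$ from $p$. Moreover, $\abs{\partial_t\beta_{n,p}}+\abs{\partial_x\beta_{n,p}}\le D_n$ with $D_n$ independent of $p$. Choose $\nu_n>0$ with $\sum_{n\ge1}\nu_n(1+D_n)\le\eps$.

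Let $w_0:=w$ and $S_0:=S$. Recursively, choose $p_n=(t_n,x_n)\in S_{n-1}$ with $w_{n-1}(p_n)>\sup_{S_{n-1}}w_{n-1}-\nu_n$, and put
\[
w_n:=w_{n-1}-\nu_n\beta_{n,p_n}\ \text{ on }S\cap\Lambda_{t_n},\qquad S_n:=\{p\in S_{n-1}\cap\Lambda_{t_n}:w_n(p)\ge w_n(p_n)\}.
\]
The closed sets $S_n$ decrease and contain $p_n$. On $S_n$ we have $\beta_{n,p_n}<1$, so their diameters tend to zero. By completeness, $p_n$ converges to some $\hat p=(\hat t,\hat x)\in\bigcap_nS_n$. The sequences $t_n$ and $w_n(p_n)$ are non-decreasing.

Put $\gamma:=\sum_n\nu_n\beta_{n,p_n}\in C^{1,1}(\Lambda_{\hat t})$. Then $(w-\gamma)(\hat p)=\lim_kw_k(\hat p)\ge w_n(p_n)$ for all $n$. In particular, $w(\hat p)\ge w(p_1)>\sup_Sw-\eps$. Let $p\in S\cap\Lambda_{\hat t}$ have positive distance from $\hat p$, and let $n$ be the first index with $p\notin S_n$. Then $(w-\gamma)(p)\le w_n(p)<w_n(p_n)\le(w-\gamma)(\hat p)$.
\end{proof}

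\subsection{Proof of Theorem~\ref{T:Equiv}}
Fix $z$ and $y_0\le u(t_0,x_0)$. Let $n$ be large, $\Delta:=(t_1-t_0)/n\le1$, and $s_k:=t_0+k\Delta$. Starting from $\xi_0:=x_0$ and $y_0$, we construct paths $\xi_k$ and numbers $y_k\le u(s_k,\xi_k)$. Given $\xi_k$ and $y_k$, put
\begin{align*}
c_k&:=L(1+\norm{\xi_k}_{s_k})+\sqrt\Delta,\\
S_k&:=\bigl\{(t,x)\in[s_k,s_{k+1}]\times\Omega:\\
&\qquad\quad\abs{x(r)-\xi_k(r\wedge s_k)}\le\Delta^2+c_k(r-s_k)^+\text{ for all }r\le t\bigr\},\\
b_k(t)&:=\sup\{F(t,x,y_k,z):x\in\Omega,\ (t,x)\in S_k\},\qquad t\in[s_k,s_{k+1}].
\end{align*}
The set $S_k$ is closed and measurable. Each set $\{b_k>r\}$ is the projection onto $[0,T]$ of a measurable subset of the standard Borel space $\Lambda$. Such a projection is analytic and hence Lebesgue measurable \cite[section~7.6]{BS}. So $b_k$ is Lebesgue measurable. We will find $\xi_{k+1}$ such that $(s_{k+1},\xi_{k+1})\in S_k$ and
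\begin{equation}\label{E:Step}
\begin{split}
y_{k+1}&:=y_k+z\cdot(\xi_{k+1}(s_{k+1})-\xi_k(s_k))-\int_{s_k}^{s_{k+1}}b_k(t)\,\dd t-\Delta^{3/2}-\Delta^2\\
&\phantom{:}\le u(s_{k+1},\xi_{k+1}).
\end{split}
\end{equation}
Below, the constants in $O(\cdot)$ do not depend on $k$ or $n$.

\medskip

\textit{Step 1 (a priori bounds).} As long as the construction proceeds,
\[
1+\norm{\xi_{k+1}}_{s_{k+1}}\le(1+(L+2)\Delta)(1+\norm{\xi_k}_{s_k}).
\]
Hence $c_k+\Delta\le c^*$. So $S_k$ lies within distance $(1+c^*)\Delta$ of $(s_k,\xi_k)$, and therefore $S_k\subset O$. For large $n$,
\begin{equation}\label{E:Speed}
L(1+\norm{x}_t)\le c_k-\sqrt\Delta+Lc^*\Delta\le c_k\quad\text{on }S_k.
\end{equation}
Thus $\abs{b_k}\le C(1+\abs{y_k})+c^*\abs{z}$. By the discrete Gronwall inequality, $y_k$ and $b_k$ are $O(1)$.

\medskip

\textit{Step 2 (one time step).} Take $\beta$ from Lemma~\ref{L:Barrier} for the point $(s_k,\xi_k)$ with $c=c_k$ and $\eps=\Delta^2$. On $S_k$, put
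\[
w(t,x):=u(t,x)-y_k-z\cdot(x(t)-\xi_k(s_k))+\int_{s_k}^t\bigl(b_k(r)+\sqrt\Delta\bigr)\,\dd r-B\beta(t,x).
\]
Here $B>0$ is so large that $w\le-1$ wherever $\beta=1$. Note that $w(s_k,\xi_k)\ge0$. Lemma~\ref{L:Var} with $\eps=\Delta^2$ gives $\hat p=(\hat t,\hat x)$ and $\gamma$ with $w(\hat p)>-\Delta^2$. It follows that $\beta(\hat p)<1$ and $(y_k-u(\hat p))^+=O(\Delta)$.

Suppose that $\hat t<s_{k+1}$. By \eqref{E:Cone}, the set $S_k$ then contains a neighborhood of $\hat p$ in $\Lambda_{\hat t}$. So \eqref{E:Viscosity} holds at $\hat p$ for
\[
\varphi(t,x):=z\cdot x(t)-\sqrt\Delta\,t+B\beta(t,x)+\gamma(t,x)
\]
and for $b:=-b_k$, extended by zero. By (F2), \eqref{E:Speed}, and the definition of $b_k$, every $(t,x)\in S_k$ satisfies
\[
F(t,x,u(\hat p),\partial_x\varphi(\hat p))-b_k(t)\le C(y_k-u(\hat p))^++c_k\abs{B\partial_x\beta(\hat p)+\partial_x\gamma(\hat p)}.
\]
Therefore
\begin{align*}
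0&\le-\sqrt\Delta+B\bigl(\partial_t\beta+c_k\abs{\partial_x\beta}\bigr)(\hat p)+(1+c_k)\Delta^2+C(y_k-u(\hat p))^+\\
&\le-\sqrt\Delta+O(\Delta).
\end{align*}
This is impossible for large $n$. Hence $\hat t=s_{k+1}$. With $\xi_{k+1}:=\hat x$, the inequality $w(\hat p)>-\Delta^2$ gives \eqref{E:Step}.

\medskip

\textit{Step 3 (passage to the limit).} Let $x^n$ equal $x_0$ on $[0,t_0]$, interpolate the values $\xi_k(s_k)$ linearly on $[t_0,t_1]$, and be constant on $[t_1,T]$. Each step changes the past by at most $\Delta^2$, and there are $n$ steps. On $[s_j,s_{j+1}]$, both $\xi_{j+1}$ and $x^n$ stay within $c^*\Delta$ of $\xi_j(s_j)$. Consequently,
\begin{equation}\label{E:Close}
\norm{\xi-x^n}_t\le(T+2c^*)\Delta\quad\text{for all }(t,\xi)\in S_k\text{ and all }k.
\end{equation}
On $[s_k,s_{k+1}]$, we have $\abs{(x^n)'(t)}\le c_k+\Delta\le L(1+\norm{x^n}_t)+O(\sqrt\Delta)$. Let $b^n:=b_k$ on $[s_k,s_{k+1})$ and
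\[
y^n(t):=y_0+z\cdot(x^n(t)-x_0(t_0))-\int_{t_0}^t\bigl(b^n(r)+\sqrt\Delta+\Delta\bigr)\,\dd r.
\]
Then $y^n(s_k)=y_k$, and the $y^n$ are equi-Lipschitz. By Lemma~\ref{L:Compact}, a subsequence of $(x^n,y^n)$ converges uniformly to a pair $(x,y)$ with $x\in\cX^L(t_0,x_0)$.

By \eqref{E:Close}, (F1), and (F2), we have $b^n(t)\to F(t,x,y(t),z)$ for every $t\in[t_0,t_1)$. Dominated convergence shows that $(x,y)$ is a $z$-characteristic. Given $t\in[t_0,t_1]$, choose $k=k(n)$ with $s_k\to t$. Then $(s_k,\xi_k)\to(t,x)$ by \eqref{E:Close}, so
\[
y(t)=\lim y_k\le\limsup u(s_k,\xi_k)\le u(t,x).
\]
The last assertion of the theorem follows by taking $O=\Lambda$ and $t_1=T$, together with Lemma~\ref{L:Criterion}. \qed

\begin{remark}
If $F$ is continuous, then the proof works with the constant $\sup_{S_k}F(\cdot,\cdot,y_k,z)$ in place of $b_k$, and this constant can be absorbed into $\varphi$. So, for bounded functions and continuous $F$ with (F1) and (F2), Definition~\ref{D:Viscosity} is equivalent to the usual one, in which $b=0$.
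\end{remark}

\subsection{Proof of Theorem~\ref{T:LocalComp}}
We double the variables on a compact set, as in \cite{BK1}, with a penalty modeled on the proof of Osgood's uniqueness criterion.

Suppose that $2\theta:=(u-v)(t_0,x_0)>0$. Take $\omega$ from (F3) for $K:=\cX^L(t_0,x_0)$ and $R:=1+\sup\abs{u}+\sup\abs{v}$. The function $\omega(\cdot,\delta)$ is measurable, because its supremum can be restricted to a fixed countable dense subset of $K^2\times[-R,R]\times\R^d$. By dominated convergence, there are $\delta\in(0,1]$ and $\mu>0$ with $\int_0^T(\omega(r,\delta)+\mu)\,\dd r\le\theta$.

Let $\Psi_n$ be given by Lemma~\ref{L:Max} with $s=t_0$, $g(t,e)=\abs{e}^2$, and $m\equiv n^{-2}$. Put
\[
P_n(t,\xi):=\frac\delta4\int_{1/n}^{\sqrt{\Psi_n(t,\xi)}}\frac{\dd r}{\varpi(r)}.
\]
Then $P_n\in C^{1,1}(\Lambda_{t_0})$, $P_n\ge0$, $P_n(t,0)=0$, and $\partial_tP_n=0$. If $\xi$ vanishes on $[0,t_0]$, then $\Psi_n(t,\xi)\ge\norm{\xi}_t^2$ and $\abs{\partial_x\Psi_n(t,\xi)}\le4\norm{\xi}_t$. For such $\xi$, it follows that
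\begin{equation}\label{E:Penalty}
\abs{\partial_xP_n(t,\xi)}\,\varpi(\norm{\xi}_t)\le\delta/2.
\end{equation}

The function
\[
\Phi_n(t,x,\tilde x):=u(t,x)-v(t,\tilde x)-P_n(t,x-\tilde x)-\int_t^T(\omega(r,\delta)+\mu)\,\dd r
\]
is u.s.c.\ on the compact set $[t_0,T]\times K\times K$. Let $(t_n,x_n,\tilde x_n)$ be a maximum point. The maximum is at least $\theta$, so $P_n(t_n,x_n-\tilde x_n)\le R$. By the Osgood condition, $\norm{x_n-\tilde x_n}_{t_n}\to0$. Along a subsequence, $(t_n,x_n)$ and $(t_n,\tilde x_n)$ therefore converge to a common point, at which $u-v\ge\theta$. That point lies in $O$, and its time is less than $T$. Fix $n$ so large that $t_n<T$, both points lie in $O$, and $\varpi(\norm{x_n-\tilde x_n}_{t_n})<\delta/2$.

Let $z:=\partial_xP_n(t_n,x_n-\tilde x_n)$. Theorem~\ref{T:Equiv} gives, on a short interval, $z$-characteristics $(x,y)$ from $(t_n,x_n,u(t_n,x_n))$ and $(\tilde x,\tilde y)$ from $(t_n,\tilde x_n,v(t_n,\tilde x_n))$ with $y(t)\le u(t,x)$ and $\tilde y(t)\ge v(t,\tilde x)$. Note that $x,\tilde x\in K$. For $r$ near $t_n$, we have $\tilde y(r)<y(r)$ and $\abs{y(r)}\le R$. By \eqref{E:Penalty}, we also have $(1+\abs{z})\varpi(\norm{x-\tilde x}_r)<\delta$. Since $F$ is non-increasing in $y$,
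\[
F(r,x,y(r),z)-F(r,\tilde x,\tilde y(r),z)\le\omega(r,\delta).
\]
Hence, as $t\downarrow t_n$,
\begin{align*}
0&\ge\Phi_n(t,x,\tilde x)-\Phi_n(t_n,x_n,\tilde x_n)\\
&\ge\int_{t_n}^t\bigl[(x'(r)-\tilde x'(r))\cdot(z-\partial_xP_n(r,x-\tilde x))+\mu\bigr]\,\dd r=(\mu+o(1))(t-t_n).
\end{align*}
This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{T:LocalEx}}
Uniqueness follows from Theorem~\ref{T:LocalComp}. For existence, we use a Lax--Friedrichs scheme and relaxed limits, in the spirit of \cite{BaS}. This construction also yields measurability.

\medskip

\textit{Step 1 (the scheme).} Let $n\ge2CT$. For $t<T$, let $t^+$ be the smallest multiple of $T/n$ that exceeds $t$, and put $\Delta:=t^+-t$ and $c:=2d(L+1)(1+\norm{x}_t)$. For $1\le i\le d$, let $x^{\pm i}$ equal $x$ on $[0,t]$ and then move with velocity $\pm c$ in the $i$-th coordinate direction. For $\mathbf w=(w_{\pm i})\in\R^{2d}$, let $m$ be the mean of its entries, let $p_i:=(w_{+i}-w_{-i})/(2c\Delta)$, and put
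\[
\mathcal S(t,x,\mathbf w):=m+\int_t^{t^+}F(r,x(\cdot\wedge t),m,p)\,\dd r.
\]
By (F2), raising one entry of $\mathbf w$ by $\eps>0$ changes $\mathcal S$ by at least
\[
(1-C\Delta)\frac{\eps}{2d}-L(1+\norm{x}_t)\frac{\eps}{2c}\ge0.
\]
So $\mathcal S$ is non-decreasing in $\mathbf w$. Define, backward in time,
\[
u_n(T,\cdot):=h,\qquad u_n(t,x):=\mathcal S\bigl(t,x,(u_n(t^+,x^{\pm i}))_{\pm i}\bigr).
\]
These functions are measurable and non-anticipating. Comparison with constant vectors gives $\abs{u_n}\le\sup\abs{h}+CT$.

\medskip

\textit{Step 2 ($\overline u:=\ulim u_n$ is a subsolution).} Fix $z$. Let $t<T$ and $y\le u_n(t,x)$. The map
\[
\bar y\mapsto\bar y+\int_t^{t^+}F(r,x(\cdot\wedge t),\bar y,z)\,\dd r=\mathcal S\bigl(t,x,(\bar y\pm c\Delta z_i)_{\pm i}\bigr)
\]
is continuous, and its difference quotients are at least $1/2$. Let $\bar y$ be the point where it takes the value $y$. If $u_n(t^+,x^{\pm i})<\bar y\pm c\Delta z_i$ held for all $2d$ directions, monotonicity would give $u_n(t,x)<y$. So one of the paths $\xi=x^{\pm i}$ satisfies
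\begin{equation}\label{E:Scheme}
y+z\cdot(\xi(t^+)-x(t))-\int_t^{t^+}F(r,x(\cdot\wedge t),\bar y,z)\,\dd r\le u_n(t^+,\xi).
\end{equation}
Moreover, $\abs{\bar y-y}\le2\Delta\,(C+C\abs{y}+c\abs{z})$.

Fix $(t_0,x_0)$. After passing to a subsequence, choose $(t_n,x_n)\to(t_0,x_0)$ with $u_n(t_n,x_n)\to\overline u(t_0,x_0)$. Start from $(t_n,x_n,u_n(t_n,x_n))$ and iterate \eqref{E:Scheme} until time $T$, each time taking its left-hand side as the new value of $y$. This gives a path $x^n\in\cX^{2d(L+1)}(t_n,x_n)$. Replacing $t^+$ by a running time on the left of \eqref{E:Scheme} defines a continuous function $y^n$ on $[t_n,T]$, and $y^n\le u_n(\cdot,x^n)$ at the grid points. By the discrete Gronwall inequality, the $y^n$ are uniformly bounded and equi-Lipschitz.

By Lemma~\ref{L:Compact}, a subsequence of $(x^n,y^n)$ converges to some $(x,y)$. If $t_0=T$, then $\overline u(T,x_0)=\lim y^n(T)\le\lim h(x^n)=h(x_0)$. If $t_0<T$, then $y(t_0)=\overline u(t_0,x_0)$ and $y(t)\le\overline u(t,x)$, and dominated convergence gives $y'=x'\cdot z-F(t,x,y,z)$ a.e. By Lemma~\ref{L:Criterion}, $\overline u$ is a viscosity subsolution for $F$.

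\medskip

\textit{Step 3 (conclusion).} By symmetry, $\llim u_n$ is a viscosity supersolution whose terminal value is at least $h$. By Theorem~\ref{T:LocalComp}, the two relaxed limits coincide. So $u_n$ converges pointwise to a continuous viscosity solution, which is therefore measurable.

For the last assertion, run the three schemes with common constants $C$ and $L$. Since $m$ and $p$ are linear in $\mathbf w$, the inequality $\mathbf w^1\le\mathbf w^2+\mathbf w^3$ implies
\[
\mathcal S_1(t,x,\mathbf w^1)\le\mathcal S_1(t,x,\mathbf w^2+\mathbf w^3)\le\mathcal S_2(t,x,\mathbf w^2)+\mathcal S_3(t,x,\mathbf w^3).
\]
Backward induction gives $u_n^1\le u_n^2+u_n^3$. Let $n\to\infty$. \qed

\section{On the sharpness of the hypotheses}\label{S:Examples}

In this appendix, $\rho\equiv1$.

\begin{example}[Non-explosion under every policy is not enough]
Let $d=2$, $A=\{-1,1\}$, and $f=(a,0)$. Write $x=(x^{(1)},x^{(2)})$, and let $q=\lambda\,\delta_{x(t)+(0,1)}$ with
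\[
\lambda(t,x):=\abs{x^{(2)}(t)}^2\,\bigl(1-\abs{x^{(2)}(t)}\,\norm{x^{(1)}}_t\bigr)^+.
\]
These characteristics satisfy Assumption~\ref{A:Data}. The first coordinate moves with unit speed, so $\norm{X^{(1)}}_{T_1}>0$ if there is a jump. From then on, $\lambda\le\norm{X^{(1)}}_{T_1}^{-2}$. Thus there is no explosion, whatever the policy and the initial condition.

Now start at time $0$ from the point $(0,1)$, and switch the action at all multiples of $\eps$. Then $\norm{X^{(1)}}_T\le\eps$. As $\eps\downarrow0$, the jump rate of $X^{(2)}$ at each level $n$ tends uniformly to $n^2$. Hence, for every $R$, the supremum in \eqref{E:Intro:N} is at least the probability that the pure birth process with rates $n^2$ explodes before time $T$. This probability is positive. By Theorem~\ref{T:Main}~(iii), comparison fails for every admissible pair of bounded costs.
\end{example}

\begin{example}[The Osgood condition cannot be dropped]
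This is the classical obstruction from \cite{CrL}. Let $\sigma$ be a concave modulus of continuity with $\int_0^1\dd r/\sigma(r)<\infty$. Let $d=1$, $q=0$, $\ell=0$, $f(t,x)=\sigma(x(t)^+\wedge1)$, and $h(x)=\arctan x(T)$. Let $u(t,x)$ and $v(t,x)$ be the values of $h$ along the maximal and the minimal solution of the flow equation started at $(t,x)$. Then $u$ and $-v$ are u.s.c., and each is constant along the solutions that define it. By Lemma~\ref{L:Criterion}, $u$ is a subsolution and $v$ is a supersolution of \eqref{E:TVP}. However, $u(0,0)>0=v(0,0)$.
\end{example}

\begin{example}[Necessity fails for Isaacs equations]
Let $d=1$, $A_1=A_2=\{0,1\}$, $f=0$, $\ell=0$, and $q=a_1a_2\abs{x(t)}^2\,\delta_{x(t)+1}$. The constant action $(1,1)$ leads to explosion with positive probability when the process starts from $1$. So \eqref{E:N} fails. However, $H\equiv0$, and comparison holds by Theorem~\ref{T:LocalComp}.
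\end{example}

\end{document}
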